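\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\PSU}{{\operatorname{PSU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\newcommand{\tw}[1]{{}^#1\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

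\begin{document}

\title[Common zeros linked by defect zero characters]{Common zeros\\ linked by defect zero characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group, and join two non-linear irreducible characters of
$G$ if they have a common zero. We show that the resulting graph has at most
three connected components, and we determine the groups with exactly three.
For solvable groups and for simple groups the bound is due to Hung, Moret\'o
and Morotti.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}   \label{sec:intro}

Let $G$ be a finite group. By a theorem of Burnside, every non-linear
irreducible complex character of $G$ has a zero. The \emph{common-zero graph}
$\Gamma(G)$ has these characters as its vertices, two of them being adjacent
if they vanish at the same element of $G$. It was introduced by Hung, Moret\'o
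and Morotti \cite{HMM}. They proved that $\Gamma(G)$ has at most three
connected components when $G$ is solvable or simple, and left open whether this
holds for all finite groups.

\medskip

Bounds of this kind are known for other graphs read off from the character
table. The character degree graph has at most three components, by Manz,
Staszewski and Willems \cite{MSW}, and the non-solvable groups for which it is
disconnected were determined by Lewis and White \cite{LW}. The vanishing prime
graph has at most six components, by Dolfi, Pacifici, Sanus and Spiga
\cite{DPSS}. In this note we settle the problem for $\Gamma(G)$, together with
its extremal case.

\begin{thmA}
 Let $G$ be a finite group. Then $\Gamma(G)$ has at most three connected
 components. It has exactly three if and only if $G\cong\PSL_2(q)\times B$,
 where $B$ is abelian and $q\ge4$ is even or congruent to $\pm3$ modulo~$8$.
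\end{thmA}

For most non-solvable groups the graph turns out to be connected.

\begin{thmB}
 Let $G$ be a finite non-solvable group such that $\Gamma(G)$ is disconnected.
 Then a composition series of $G$ has exactly one non-abelian factor, and this
 is isomorphic to $\PSL_2(q)$ or to a Suzuki group $\tw2B_2(q)$.
\end{thmB}

Every simple group in these two series does occur, see Example~\ref{ex:disc}.
Both theorems apply equally to the graph on the vanishing conjugacy classes
of $G$ in which two classes are adjacent if some irreducible character vanishes
on both, since that graph has the same number of components as $\Gamma(G)$.

Our method is adapted from the work of Malle, Navarro and Robinson \cite{MNR}
on the existence of defect zero characters. They treat almost simple groups
by two devices. The first is that an invariant conjugacy class forces elements
of mixed order into an outer coset. The second is that Deligne--Lusztig
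characters attached to well chosen semisimple elements have defect zero and are
moved by field automorphisms. Here the first device places a zero of a known
character in each coset that we need. The second yields characters of defect
zero for many primes at once, and it excludes outer automorphisms in the
extremal case. The use of defect zero characters of a chief factor to locate
zeros is familiar from \cite{DPSS}.

The proofs depend on the Classification of Finite Simple Groups. For the
sporadic groups and a few small groups they rely on the character tables and
lists of maximal subgroups in \cite{Atl,Wi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

The solvable case is treated in \cite{HMM}. We include a short argument, since
we need the bound two.

\begin{lem}   \label{lem:solv}
 If $G$ is solvable, then $\Gamma(G)$ has at most two components.
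\end{lem}

\begin{proof}
We may assume that $G$ is non-abelian. Let $N\unlhd G$ be maximal such that
$G/N$ is non-abelian. Then $K/N=(G/N)'$ is an abelian chief factor of $G$.
Let $\chi\in\Irr(G)$ be non-linear.

If $\chi_K$ is reducible then, as $G/K$ is abelian, $\chi\lambda=\chi$ for
some $1\ne\lambda\in\Irr(G/K)$. So $\chi$ vanishes outside $\ker\lambda$. No
group is the union of two proper subgroups, so any two such characters are
adjacent. A non-linear $\beta\in\Irr(G/N)$ is one of them. If $\chi_N$ is
irreducible, then $\chi\beta$ is irreducible by Gallagher's theorem, and it is
adjacent to both $\chi$ and $\beta$. For all remaining $\chi$, the restriction
$\chi_K$ is irreducible while $\chi_N$ is not. These characters vanish on
$K\setminus N$ by \cite[Thm.~6.18]{Is}, so they are pairwise adjacent.
\end{proof}

A character of $\ell$-defect zero vanishes on all $\ell$-singular elements,
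that is, on all elements of order divisible by the prime $\ell$. We need the
following version for cosets.

\begin{lem}   \label{lem:vanish}
 Let $L\unlhd H=L\langle g\rangle$ with $Z(L)=1$, and suppose that some power
 of $g$ induces on $L$ an inner automorphism of prime order $\ell$. If
 $\psi\in\Irr(H)$ lies over a character $\varphi\in\Irr(L)$ of $\ell$-defect
 zero, then $\psi(g)=0$.
\end{lem}

\begin{proof}
If $\varphi$ is not $H$-invariant, then $\psi$ is induced from a normal
subgroup not containing $g$, and we are done. Otherwise $\varphi$ extends to
$H/C_H(L)$, and $\psi$ is the product of this extension with a linear
character. So we may assume that $C_H(L)=1$. Then the $\ell$-part $g_\ell$ of
$g$ satisfies $\langle g_\ell\rangle\cap L\ne1$. The $\ell$-block of $\psi$
covers a block of defect zero, so its defect groups meet $L$ trivially
\cite[Thm.~9.26]{Na}. Thus none of them contains $g_\ell$, and $\psi(g)=0$ by
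\cite[Cor.~5.9]{Na}.
\end{proof}

Let $S$ be a non-abelian simple group, viewed as a subgroup of $\Aut(S)$. For
$\theta\in\Irr(S)$ let $V(\theta)$ be the set of elements of $S$ at which all
$\Aut(S)$-conjugates of $\theta$ vanish. For $\cX\subseteq\Irr(S)$ put
$V(\cX)=\bigcup_{\theta\in\cX}V(\theta)$. We regard $\cX$ as a graph by joining
$\theta$ and $\theta'$ when $V(\theta)\cap V(\theta')\ne\emptyset$. Call $\cX$
\emph{admissible} if $V(\theta)\ne\emptyset$ for all $\theta\in\cX$ and the
following hold.
\begin{enumerate}
 \item[(A1)] Every proper subgroup of $S$ is disjoint from some conjugacy class
  contained in $V(\cX)$.
 \item[(A2)] Every non-trivial irreducible character of the universal covering
  group of $S$ vanishes on the preimages of some element of $V(\cX)$.
 \item[(A3)] Every coset in $\Aut(S)/S$ of prime power order (possibly~$1$)
  contains an element $x$ such that $\cX$ has a member of $\ell$-defect zero
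  for some prime $\ell$ dividing $|\langle x\rangle\cap S|$.
\end{enumerate}

\begin{prop}   \label{prop:red}
 Let $M/N=S_1\times\cdots\times S_t$ be a chief factor of $G$, with all $S_i$
 isomorphic to the non-abelian simple group $S$, and let
 $\cX\subseteq\Irr(S)$ be admissible. For $\theta\in\cX$ choose
 $\chi_\theta\in\Irr(G/N)$ lying over $\theta\times\cdots\times\theta$. Then
 every component of $\Gamma(G)$ contains some $\chi_\theta$.
\end{prop}

\begin{proof}
The irreducible constituents of $(\chi_\theta)_M$ are products of
$\Aut(S)$-conjugates of $\theta$. Hence
\begin{equation}   \label{eq:zero}
 \chi_\theta(y)=0\quad\text{if $y\in M$ and some coordinate of $yN$ lies in
 $V(\theta)$.}
\end{equation}
Let $\chi\in\Irr(G)$ be non-linear. Choose $\xi\in\Irr(M)$ under $\chi$ and
$\eta\in\Irr(N)$ under $\xi$.

Suppose first that $\xi$ is not $G$-invariant, so that $\chi$ is induced from a
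proper subgroup containing $M$. By the theorem of Fein, Kantor and Schacher
\cite{FKS}, a transitive permutation group of degree greater than~$1$ contains
a fixed-point-free element of prime power order. So $\chi$ vanishes on a whole
coset $Mg$ of prime power order in $G/M$. We now work in $G/N$. Let $L$ be the
product of the $\langle g\rangle$-conjugates of $S_1$, and let $k$ be their
number. The automorphism of $S_1$ induced by $g^k$ has prime power order modulo
$S_1$. For $s\in S_1$, the elements $(sg)^k$ and $sg^k$ induce the same
automorphism of $S_1$. So, replacing $g$ by some $sg$, we may assume that $g^k$
induces an automorphism $x$ as in (A3). Let $\ell$ and $\theta\in\cX$ be the
corresponding prime and character of $\ell$-defect zero. Some power of $g^k$
induces an inner automorphism of order $\ell$ on $S_1$, hence on each of its
$\langle g\rangle$-conjugates, and hence on $L$. By Lemma~\ref{lem:vanish},
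all irreducible constituents of $(\chi_\theta)_{L\langle g\rangle}$ vanish at
$g$. Thus $\chi$ is adjacent or equal to $\chi_\theta$.

From now on $\xi$ is $G$-invariant, so every zero of $\xi$ is a zero of $\chi$.

Assume that the stabiliser $T$ of $\eta$ in $M$ is proper. Then $\xi$ is
induced from $T$. If $T/N$ projects onto a proper subgroup of some $S_i$, then
by (A1) there is an element of $V(\cX)\subseteq S_i$ with no $M$-conjugate in
$T/N$. Otherwise $T/N$ is a proper subdirect product, so it meets some $S_i$
trivially, and any element of $V(\cX)\subseteq S_i$ has this property. In both
cases $\chi$ shares a zero with some $\chi_\theta$, by~\eqref{eq:zero}.

Assume next that $\xi_N=e\eta$ with $e>1$. By Clifford theory, $\xi$ is
afforded by a tensor product $\mathcal P\otimes\mathcal Q$ of projective
representations, where $\mathcal Q$ is an irreducible projective
representation of $M/N$ of degree $e$. The universal covering group of $M/N$ is
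the direct product of those of the $S_i$. So $\mathcal Q$ comes from a
character $\psi_1\times\cdots\times\psi_t$ of this product, with some $\psi_i$
non-trivial. By (A2), $\xi$ vanishes at an element whose $i$th coordinate lies
in $V(\cX)$, and \eqref{eq:zero} applies again.

Finally, assume that $\xi_N=\eta$. By \cite[Thms.~2--4 and Lemma~5]{BCLP} there
is a non-trivial $\sigma_0\in\Irr(S)$ such that
$\sigma_0\times\cdots\times\sigma_0$ extends to some $\sigma\in\Irr(G/N)$.
The product $\xi\sigma_M$ is irreducible by Gallagher's theorem, so
$\chi\sigma$ is irreducible by \cite[Thm.~6.16]{Is}. It is adjacent to both
$\chi$ and $\sigma$. By (A2) applied to $\sigma_0$ and by~\eqref{eq:zero},
$\sigma$ shares a zero with some $\chi_\theta$.
\end{proof}

Admissible sets are constructed in Theorem~\ref{thm:simple} in the next
section. Granting this, we obtain Theorem~B and the bound in Theorem~A.

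\begin{thm}   \label{thm:main}
 Let $G$ be a finite group. Then $\Gamma(G)$ has at most three components. If
 $G$ is non-solvable and $\Gamma(G)$ is disconnected, then $G$ has exactly one
 non-abelian composition factor $S$, and $S\cong\PSL_2(q)$ or $\tw2B_2(q)$. If
 there are three components, then $G$ is non-solvable and $S\cong\PSL_2(q)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:solv} we may assume that $G$ is non-solvable. Let
$M/N\cong S^t$ be any non-abelian chief factor, and take $\cX$ as in
Theorem~\ref{thm:simple}. If $\theta,\theta'$ are adjacent in $\cX$, then
$\chi_\theta,\chi_{\theta'}$ have a common zero by~\eqref{eq:zero}. So by
Proposition~\ref{prop:red}, $\Gamma(G)$ has no more components than $\cX$.
This gives the bound, and the restrictions on $S$.

Now let $\Gamma(G)$ be disconnected. If $t\ge2$, an element with first
coordinate in $V(\theta)$ and second coordinate in $V(\theta')$ is a common
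zero of $\chi_\theta$ and $\chi_{\theta'}$, for any $\theta,\theta'\in\cX$.
Hence $t=1$. Thus, if $R$ is the solvable radical of $G$, the socle of $G/R$ is
a product of simple normal subgroups $S_1,\ldots,S_k$. Outer automorphism
groups of simple groups are solvable, so these are all the non-abelian
composition factors of $G$.

Suppose that $k\ge2$, and apply Proposition~\ref{prop:red} with $M/N=S_1$ and
$N=R$. Fix $\theta'\in\Irr(S_2)$ with $V(\theta')\ne\emptyset$. For
$\theta\in\cX$ let $\psi_\theta\in\Irr(G/R)$ lie over
$\theta\times\theta'\in\Irr(S_1\times S_2)$. Then $\psi_\theta$ and
$\chi_\theta$ both vanish on $V(\theta)\subseteq S_1$, and all $\psi_\theta$
vanish on $V(\theta')\subseteq S_2$. So $\Gamma(G)$ is connected, a
contradiction.
\end{proof}

The groups with three components are determined in Theorem~\ref{thm:three}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
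\section{Almost Simple Groups}

\begin{thm}   \label{thm:simple}
 Every finite non-abelian simple group $S$ has an admissible set
 $\cX\subseteq\Irr(S)$ such that one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $\cX$ is connected;
  \item[\rm(2)] $S\cong\tw2B_2(q)$ and $\cX$ has at most two components; or
  \item[\rm(3)] $S\cong\PSL_2(q)$ and $\cX$ has at most three components.
 \end{enumerate}
\end{thm}

For a prime $\ell$ dividing $|S|$, let $\cX_\ell$ be the set of irreducible
characters of $S$ of $\ell$-defect zero. By the results of Michler, Willems,
and Granville and Ono \cite[Cor.~2]{GO}, this set is non-empty unless
$\ell\le3$ and $S=\fA_n$ with $n=7$ or $n\ge9$, or $\ell=2$ and $S$ is one of
\begin{equation}   \label{eq:ten}
 M_{12},\ M_{22},\ M_{24},\ J_2,\ HS,\ Suz,\ Ru,\ Co_3,\ Co_1,\ B,
\end{equation}
or $\ell=3$ and $S=Suz$ or $Co_3$.

For $\theta\in\cX_\ell$ the set $V(\theta)$ contains all $\ell$-singular
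elements. So $\cX_\ell$ is a complete graph. If $\cX_\ell$ and $\cX_{\ell'}$
are non-empty, their union is connected as soon as they intersect or $S$ has an
element of order $\ell\ell'$. Moreover, if all $\cX_\ell$ are non-empty and
contained in $\cX$, then $V(\cX)=S\setminus\{1\}$. In that case (A1) holds
because a proper subgroup cannot meet every conjugacy class, and (A2) holds by
Burnside's theorem.

We begin with the groups of Lie type, among which we count $\fA_5$, $\fA_6$ and
$\fA_8$. We regard $\PSL_3(2)$, $B_2(2)'$, $G_2(2)'$ and $\tw2G_2(3)'$ as
$\PSL_2(7)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$ respectively, and we treat
the Tits group with the sporadic groups. The first lemma extends the argument
of \cite[Prop.~3.3]{MNR}. For the description of $\Aut(S)$ see
\cite[Thm.~2.5.1]{GLS}.

\begin{lem}   \label{lem:coset}
 Let $S$ be of Lie type in characteristic $p$, and let $\alpha\in\Aut(S)$ have
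 order a power of the prime $r$ modulo $S$. Then
 $\langle x\rangle\cap S\ne1$ for some $x\in\alpha S$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ fixes the $S$-class of an $r'$-element $y\ne1$. Then some
$x\in\alpha S$ centralises $y$. At least one of $x$ and $xy$ has non-trivial
$r'$-part, and that $r'$-part lies in $S$. So it suffices to find such a class.

If $r=p$, then $\alpha$ fixes two irreducible $p$-Brauer characters, the
trivial one and the Steinberg character. By Brauer's permutation lemma it fixes
a non-trivial $p$-regular class.

Now let $r\ne p$. If $S$ is a Suzuki or Ree group, or one of $B_2(2^f)$,
$F_4(2^f)$, $G_2(3^f)$, then $\Out(S)$ is generated by an automorphism which
centralises a subgroup $\tw2B_2(2)$, $\tw2F_4(2)$ or $\tw2G_2(3)$ of order
divisible by $p$, and we are done. If $S$ is any other symplectic group of rank
at least~$2$, the short root elements form a single $\Aut(S)$-invariant class.
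In all further cases except $\PSL_2(q)$ the same is true of the long root
elements. Indeed, the long root subgroups are conjugate and are permuted by
$\Aut(S)$. Each lies in a subgroup of type $A_2$ or $\tw2A_2$, in which its
non-identity elements are conjugate.

Finally, let $S=\PSL_2(q)$. A field automorphism centralises a non-trivial
$p$-element. So we may assume that $q$ is odd, $r=2$, and $\alpha S$ contains
$x=\diag(a,1)\phi$, where $a$ generates $\FF_q^\times$ and $\phi$ is a field
automorphism of $2$-power order $k$. If $k=1$, then $1\ne x^2\in S$. If $k>1$,
then $\alpha S$ has order $k$, so $x^k\in S$. Here $x^k=\diag(b,1)$, where $b$
is the norm of $a$ to the fixed field of $\phi$. As $b$ generates the
multiplicative group of that field, $x^k\ne1$.
\end{proof}

Recall that the prime graph of $S$ has the prime divisors of $|S|$ as vertices,
with $\ell$ and $\ell'$ adjacent if $S$ has an element of order $\ell\ell'$.
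A single character will join all its components.

\begin{prop}   \label{prop:regular}
 Let $S$ be of Lie type in characteristic $p$, other than $\PSL_2(q)$,
 $\tw2B_2(q)$ and $\PSL_3(4)$. Let $\pi_0$ be the component of the prime graph
 of $S$ containing $p$. Then there is $\theta_0\in\Irr(S)$ such that
 $V(\theta_0)$ contains a non-trivial $p$-element, and $\theta_0$ has
 $\ell$-defect zero for all primes $\ell\notin\pi_0$.
\end{prop}

\begin{proof}
Write $S=O^{p'}(\bH^F)$, where $\bH$ is a simple algebraic group of adjoint
type and $F$ is a Steinberg endomorphism. The dual group $\bH^*$ is simply
connected. Put $K=\bH^{*F}$ and $Z=Z(K)$. If $Z\ne1$, the prime divisors of
$|Z|$ divide $q^2-1$, where $q$ is the usual field parameter. We first find a
semisimple element $s\in K\setminus Z$, with centraliser $\bC$ in $\bH^*$, such
that
\begin{enumerate}
 \item[(a)] $s$ is not conjugate to $sz$ for any $1\ne z\in Z$, and
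 \item[(b)] $|\bC^F:Z|$ is divisible by $p$ and by every prime divisor of $|Z|$.
\end{enumerate}
Note that (b) holds if $\bC^F$ contains a subgroup $\SL_2(q^k)$ with $k\ge1$.

In $\tw2G_2(q)$ take an involution, and in $\tw2F_4(q)$ take an element of
order~$3$ with centraliser $\SU_3(q)$. In both cases $Z=1$. In $\SL_3(q)$ or
$\SU_3(q)$ take $s$ with eigenvalues $a,a,a^{-2}$, where $a^3\ne1$ and
$a^{q-1}=1$, respectively $a^{q+1}=1$. Such an $a$ exists by our assumptions
on $q$. Then (a) follows by comparing multiplicities of eigenvalues, and
$\bC^F$ contains $\SL_2(q)$.

In all other cases the root system $\Phi$ of $\bH^*$ is not of type $A_1$ or
$A_2$. Take $s$ of order $q+1$ in the subgroup $\SL_2(q)$ belonging to the
highest root $\alpha$. The roots orthogonal to $\alpha$ form a non-empty
$F$-stable subsystem. It provides a subgroup $\SL_2(q^k)$ of $K$ centralising
$s$, whence (b). In $\bH^*$ the element $s$ is conjugate to
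$\alpha^\vee(\zeta)$, where $\zeta$ has order $q+1\ge3$. It is not central,
since $\langle\gamma,\alpha^\vee\rangle=1$ for some $\gamma\in\Phi$.

To prove (a), suppose that $sz$ is conjugate to $s$, with $z\in Z$. Then
$\alpha^\vee(\zeta)z=\beta^\vee(\zeta)$ for some long root $\beta$. Evaluating
roots on this equation gives
$$\langle\gamma,\alpha^\vee\rangle-\langle\gamma,\beta^\vee\rangle
  \notin\{\pm1,\pm2\}\qquad\text{for all }\gamma\in\Phi.$$
Assume that $\beta\ne\alpha$. Taking $\gamma=\alpha$ we get
$\langle\alpha,\beta^\vee\rangle\in\{-1,-2\}$. So $\alpha$ and $\beta$ generate
a subsystem $\Psi$ of long roots of type $A_2$ or $A_1$. As $\Phi$ is
irreducible and $\Phi\ne\Psi$, some $\gamma\in\Phi\setminus\Psi$ is not
orthogonal to $\Psi$. The numbers $\langle\gamma,\alpha^\vee\rangle$ and
$\langle\gamma,\beta^\vee\rangle$ lie in $\{0,\pm1\}$ and are not both zero, so
they are both $1$ or both $-1$. This is impossible if $\beta=-\alpha$.
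Otherwise it gives $\langle\gamma,(\alpha+\beta)^\vee\rangle=\pm2$, so
$\gamma=\pm(\alpha+\beta)\in\Psi$, again a contradiction. Hence $\beta=\alpha$
and $z=1$, proving (a).

By (b), every prime divisor of $|\bC^F|$, including $p$, divides the order of
the centraliser of the non-trivial element $sZ$ in $K/Z$. So these primes lie
in one component of the prime graph of $K/Z$. Now $K/Z\cong S$, except that
types $B_n$ and $C_n$ are interchanged, and the simple groups $B_n(q)$ and
$C_n(q)$ have the same prime graph \cite{VV}. Thus all prime divisors of
$|\bC^F|$ lie in $\pi_0$.

The group $\bC$ is connected, and by (b) it is not a torus. Let $W\ne1$ be its
Weyl group, and let $\bT_w$ be an $F$-stable maximal torus of $\bC$ of type
$w\in W$. Since $\bH$ has connected centre, the combination of
Deligne--Lusztig characters
$$\rho=\pm\frac1{|W|}\sum_{w\in W}\sgn(w)\,R_{\bT_w}(s)$$
is, for a suitable sign, an irreducible character of $\bH^F$, of degree
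$|K:\bC^F|_{p'}\,|\bC^F|_p$. It is the regular character in the Lusztig series
of $s$, see \cite[Thm.~10.7]{DL} and \cite[Ch.~14]{DM}. Each $R_{\bT_w}(s)$
takes the value~$1$ on regular unipotent elements \cite[Thm.~9.16]{DL}, so
$\rho$ vanishes on them.

The characters of the abelian group $\bH^F/S$ are indexed by the elements
$z\in Z$, and multiplication by the character indexed by $z$ takes the series
of $s$ to that of $sz$ \cite[Prop.~13.30]{DM}. By (a), no non-trivial one fixes
$\rho$. Hence $\theta_0=\rho_S$ is irreducible. The regular unipotent elements
form an $\Aut(S)$-invariant subset of $S$, so they lie in $V(\theta_0)$.
Finally, if $\ell\notin\pi_0$ then $\theta_0(1)_\ell=|K|_\ell\ge|S|_\ell$.
\end{proof}

\begin{prop}   \label{prop:lie}
 Theorem~\ref{thm:simple} holds when $S$ is of Lie type.
\end{prop}

\begin{proof}
Let $\cX$ be the union of all $\cX_\ell$, together with $\theta_0$ if
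Proposition~\ref{prop:regular} applies. We have seen that (A1) and (A2) hold,
and (A3) follows from Lemma~\ref{lem:coset}. If Proposition~\ref{prop:regular}
applies, then the $\cX_\ell$ with $\ell\in\pi_0$ lie in one component of $\cX$.
This component contains $\theta_0$, which belongs to all other $\cX_\ell$. So
$\cX$ is connected.

In $\PSL_3(4)$, the characters of degrees $45$ and $35$ join the primes $3,5,7$.
The character of degree $20$ has $5$-defect zero and vanishes on all elements
of order~$4$. So $\cX$ is connected here as well.

For $S=\tw2B_2(q)$ put $u=\sqrt{2q}$. Then $|S|$ is the product of the pairwise
coprime numbers $q^2$, $q-1$, $q+u+1$ and $q-u+1$. The characters of degrees
$q^2+1=(q+u+1)(q-u+1)$ and $(q-1)(q-u+1)$, see \cite{Su}, join all odd primes.
So there are at most two components.

For $S=\PSL_2(q)$, every prime $\ell\ne p$ dividing $|S|$ divides the order of
one of two cyclic maximal tori. So there are at most three components.
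\end{proof}

\begin{prop}   \label{prop:alt}
 Theorem~\ref{thm:simple} holds when $S=\fA_n$ with $n=7$ or $n\ge9$.
\end{prop}

\begin{proof}
Let $\tau_1,\tau_2,\tau_3$ be the restrictions to $S$ of the characters of
$\fS_n$ labelled by $(n-1,1)$, $(n-2,2)$ and $(n-2,1^2)$. They are irreducible
and $\Aut(S)$-invariant. On a permutation with $f$ fixed points and $c$ cycles
of length~$2$ their values are
$$\tau_1=f-1,\qquad \tau_2=\tfrac12f(f-3)+c,\qquad
  \tau_3=\tfrac12(f-1)(f-2)-c.$$
Let $\cX$ consist of these three characters and of the $\cX_\ell$ with
$5\le\ell\le n$.

The characters $\tau_1,\tau_2$ both vanish on the cycle type $(n-3,2,1)$ for
odd $n$, and on $(n-6,3,2,1)$ for even $n$. Similarly $\tau_1,\tau_3$ both
vanish on $(n-4,3,1)$, respectively $(n-1,1)$. Given $\ell$, put $m=n-\ell$.
If $m=0$ or $m$ is odd, then $\tau_1$ or $\tau_2$ vanishes on the type
$(\ell,m)$. If $m>0$ is even, then $\tau_3$ vanishes on $(\ell,m-1,1)$. All
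these permutations are even, so $\cX$ is connected. Also, $V(\cX)$ contains the
types
$$(n),\ (n-2,1^2)\quad\text{for odd $n$},\qquad
  (n-1,1),\ (n-2,2)\quad\text{for even $n$}.$$

Let $H\le S$ meet every class in $V(\cX)$. The displayed types show that $H$ is
transitive, and $2$-transitive if $n$ is even. If $n$ is odd, a block with more
than one point has at least three. A block containing a fixed point of an
$(n-2)$-cycle then contains the whole support of that cycle. So $H$ is
primitive in both cases. As $H$ contains a $5$-cycle, Jordan's theorem gives
$H=S$ for $n\ge9$. The same holds for $n=7$, as no proper subgroup of $\fA_7$
has order divisible by $35$. This proves (A1).

For (A2), consider first a constituent of $(\chi^\lambda)_S$, where
$\lambda\ne(n),(1^n)$. It vanishes at every zero of $\chi^\lambda$ in $S$, by
\cite[Thm.~2.5.13]{JK}. By the Murnaghan--Nakayama rule, $\chi^\lambda$
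vanishes on permutations having a cycle of length $k$ unless $\lambda$ has a
hook of length $k$. If $n$ is odd, only $\lambda=(n-1,1)$ and its conjugate
remain with hooks of both lengths $n$ and $n-2$, and these give $\tau_1$. If
$n$ is even, a hook of length $n-1$ forces $\lambda=(a,2,1^b)$. A further hook
of length $n-2$ then forces $b=0$ or $a=2$, and these give $\tau_2$. So in all
cases there is a zero in $V(\cX)$.

For $n\ge9$, the faithful characters of $2.\fA_n$ vanish on the type
$(5,2,2,1^{n-9})$, since the two lifts of such a permutation are conjugate. For
$n=7$, each irreducible character of $6.\fA_7$ has degree divisible by $5$ or
$7$, or is trivial, or vanishes on the type $(3,3,1)$ or $(4,2,1)$, see
\cite{Atl}. These two types lie in $V(\tau_1)$.

Finally, (A3) holds with $\ell=5$, by taking $x$ of type $(5,1^{n-5})$ or
$(5,2,1^{n-7})$.
\end{proof}

\begin{prop}   \label{prop:spor}
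 Theorem~\ref{thm:simple} holds when $S$ is sporadic or the Tits group.
\end{prop}

\begin{proof}
Let $\pi$ be the set of primes $\ell$ with $\cX_\ell\ne\emptyset$, and let
$\cX$ be the union of these $\cX_\ell$. The proof is an inspection of
\cite{Atl}, with \cite{Wi} for the maximal subgroups.

Join $\ell,\ell'\in\pi$ if $S$ has an element of order $\ell\ell'$, or if one of
the following character degrees is divisible by $|S|_\ell|S|_{\ell'}$.
{\small
$$\begin{array}{ll|ll|ll}
 M_{11}&45,\,55& HS&77,\,1750& Ly&45694,\,48174\\
 M_{12}&55& McL&231& Th&30628\\
 M_{22}&45,\,385& Suz&25025& HN&133\\
 M_{23}&253,\,770& Co_3&1771,\,23000& Fi_{22}&1001\\
 M_{24}&253,\,770& Co_2&1771& Fi_{23}&782,\,3588\\
 J_1&56,\,77,\,133& Co_1&299& Fi_{24}'&8671,\,57477\\
 J_2&175& He&1275& B&1139374,\,347643114\\
 J_3&85,\,323& Ru&378,\,406,\,3276& M&21296876\\
 J_4&889111,\,1187145& O'N&32395& \tw2F_4(2)'&325
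\end{array}$$}
This connects $\pi$, except for the prime $3$ in $M_{12}$. There the invariant
character of degree $45$ has $5$-defect zero and vanishes on the class $3A$. So
$\cX$ is connected.

We have $|\Out(S)|\le2$, and each coset of $S$ in $\Aut(S)$ contains an element
whose order is divisible by a prime $\ell\ge5$. This gives (A3).

Conditions (A1) and (A2) need to be checked only for the ten groups
in~\eqref{eq:ten}. For these, a proper subgroup containing an element of order
$\ell$ has no element of order $k$, where $\ell$ and $k$ are as follows.
$$\begin{array}{c|cccccccccc}
 S&M_{12}&M_{22}&M_{24}&J_2&HS&Suz&Ru&Co_3&Co_1&B\\ \hline
 \ell&11&11&23&7&11&13&29&23&23&47\\
 k&10&7&10&5&10&11&13&10&13&5
\end{array}$$
Elements of these orders lie in $V(\cX)$, whence (A1).

For (A2), an irreducible character of the covering group whose degree is
divisible by $|S|_\ell$, with $\ell\in\pi$, vanishes on the preimages of all
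$\ell$-singular elements. This covers the faithful characters of $2.M_{22}$,
$4.M_{22}$ and $2.HS$. It also covers nearly all non-trivial characters of $S$
itself, and the tables show that each of the few others vanishes on an
$\ell$-singular element for some $\ell\in\pi$. (For instance, the characters of
degrees $16$ and $144$ of $M_{12}$ vanish on elements of orders $6$ and $3$.)
The faithful characters of the double covers of $M_{12}$, $J_2$, $Suz$, $Ru$,
$Co_1$ and $B$ all vanish above a class of elements of order $6$, $10$, $14$,
$14$, $26$ and $34$ respectively. The remaining characters belong to covers of
$M_{22}$ and $Suz$ and are non-trivial on the central subgroup of order~$3$.
They vanish above a class of elements of order $3$, respectively $15$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:simple} and~\ref{thm:main}. It
remains to decide when there are three components.

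We recall the character table of $S=\PSL_2(q)$, where $q=p^f\ge4$, see
\cite[\S38]{Do}. For $\epsilon=\pm1$ let $T_\epsilon$ be a cyclic torus of order
$(q-\epsilon)/\gcd(2,q-1)$. Let $A_\epsilon$ be the set of non-trivial elements
conjugate into $T_\epsilon$, and let $U$ be the set of non-trivial unipotent
elements. These three sets partition $S\setminus\{1\}$. For
$\lambda\in\Irr(T_\epsilon)$ with $\lambda^2\ne1$ there is a character
$\theta_\lambda\in\Irr(S)$ of degree $q+\epsilon$. Its value is $\epsilon$ on
$U$, zero on $A_{-\epsilon}$, and $\epsilon(\lambda(y)+\lambda(y)^{-1})$ at
$1\ne y\in T_\epsilon$. We have $\theta_\lambda=\theta_\mu$ only if
$\mu=\lambda^{\pm1}$. The same formulae, with tori of order $q-\epsilon$, give
characters of $\PGL_2(q)$ and, on non-central semisimple elements, of
$\SL_2(q)$. The Steinberg character vanishes exactly on $U$. The only other
non-trivial characters of $S$ occur for odd $q\equiv\epsilon\pmod4$. They have
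degree $(q+\epsilon)/2$ and vanish exactly on $A_{-\epsilon}$.

\begin{thm}   \label{thm:three}
 The graph $\Gamma(G)$ has three components if and only if
 $G\cong\PSL_2(q)\times B$, where $B$ is abelian and $q\ge4$ is even or
 congruent to $\pm3$ modulo~$8$.
\end{thm}

\begin{proof}
The condition on $q$ says that neither $|T_1|$ nor $|T_{-1}|$ is divisible
by~$4$. In that case the set of zeros of each non-trivial irreducible character
of $S=\PSL_2(q)$ is one of $U,A_1,A_{-1}$, and all three occur. An abelian
direct factor does not change the number of components. This proves one
implication.

Conversely, let $\Gamma(G)$ have three components. By Theorem~\ref{thm:main}
there are normal subgroups $N<M$ such that $\bar G=G/N$ is almost simple with
socle $M/N=S=\PSL_2(q)$. Let $X$ be one of $U,A_1,A_{-1}$. We say that a
character of $G$ has a zero in $X$ if it vanishes at an element of $M$ whose
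image lies in $X$. By~\eqref{eq:zero} and the proof of
Proposition~\ref{prop:lie}, all irreducible characters with a zero in $X$ lie
in one component, and each $\chi_\theta$ is among them for some $X$. So
Proposition~\ref{prop:red} shows:
\begin{equation}   \label{eq:sep}
 \text{characters with zeros in different sets $X$ lie in different
 components.}
\end{equation}
In particular, no irreducible character has zeros in two of the sets. For
$S\cong\fA_5$ the partition is the same for $q=4$ and $q=5$, so we may use
either value.

\emph{The condition on $q$.} If $\lambda\in\Irr(T_\epsilon)$ has order~$4$,
then $V(\theta_\lambda)$ contains $A_{-\epsilon}$ and the generators of
$T_\epsilon$. A character of $\bar G$ over $\theta_\lambda$ then
contradicts~\eqref{eq:sep}. So $q$ is as stated, and in particular $q\ne9$.

\emph{We have $G=M$.} Here take $q=5$ if $S\cong\fA_5$. Suppose that
$\bar G\not\le\PGL_2(q)$. Then some $g\in\bar G$ agrees, modulo $\PGL_2(q)$,
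with the field automorphism $a\mapsto a^{p^i}$, where $i$ is a proper divisor
of $f$. As in \cite[Thm.~3.6]{MNR}, we use characters of maximal order. Let
$\lambda\in\Irr(T_\epsilon)$ be faithful. Since $q\ne4,9$ we have
$|T_\epsilon|>p^i+1$, so $\lambda^{p^i}\ne\lambda^{\pm1}$. Thus $g$ does not fix
$\theta_\lambda$. As $\Out(S)$ is abelian, it fixes no conjugate of
$\theta_\lambda$ either. So a character of $\bar G$ over $\theta_\lambda$
vanishes at $g$ as well as on $A_{-\epsilon}$. Doing this for both signs
contradicts~\eqref{eq:sep}.

Suppose that $\bar G=\PGL_2(q)$ with $q\equiv\epsilon\pmod4$, and let $y$
generate a torus of $\bar G$ of order $q-\epsilon$. The character of degree
$q+\epsilon$ attached to a character of $\langle y\rangle$ of order~$4$
vanishes at $y$ and on $A_{-\epsilon}$. A character of degree $q-\epsilon$
vanishes at $y$ and on $A_\epsilon$. This again contradicts~\eqref{eq:sep}.

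\emph{Every $\eta\in\Irr(N)$ is $G$-invariant.} Here take $q=4$ if
$S\cong\fA_5$. Suppose that the stabiliser $I$ of $\eta$ is proper. Every
irreducible character of $G$ over $\eta$ is induced from $I$. So
by~\eqref{eq:sep}, $I/N$ meets all classes in two of the three sets. By
Dickson's list of subgroups \cite[II.8.27]{Hu}, either $I/N$ is a Borel
subgroup, or $q$ is even and $I/N$ is dihedral of order $2(q\pm1)$. In both
cases $I/N$ is a Frobenius group, with abelian kernel $K/N$ say. The
non-trivial elements of the kernel lie in one of the sets, $X_1$, and the
elements outside the kernel lie in another one, $X_2$. The third set $X_3$ is
disjoint from $I/N$, so all characters over $\eta$ have zeros in $X_3$.

If $\eta$ extends to $\hat\eta\in\Irr(I)$, take a non-linear
$\beta\in\Irr(I/N)$. It vanishes outside $K$. So the irreducible character
$(\hat\eta\beta)^G$ has zeros in $X_2$ and $X_3$, which is impossible. Hence
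$\eta$ does not extend to $I$. By \cite[Cors.~11.22 and~11.31]{Is} it then fails
to extend to the preimage of some non-cyclic Sylow subgroup of $I/N$. So $I/N$
is a Borel subgroup and $\eta$ does not extend to $K$. Since $K/N$ is an
abelian chief factor of $I$, it follows that $\eta$ is fully ramified in $K/N$
\cite[Problem~6.12]{Is}. Then the characters of $I$ over $\eta$ vanish on
$K\setminus N$, so those of $G$ have zeros in $X_1$ and $X_3$. This is a
contradiction.

\emph{Every $\eta\in\Irr(N)$ extends to $G$.} Otherwise the Schur multiplier
of $S$ is non-trivial. So $q$ is odd (taking $q=5$ for $\fA_5$), and the
covering group is $\SL_2(q)$. Each faithful $\psi\in\Irr(\SL_2(q))$ then gives,
by Clifford theory, an irreducible character of $G$ over $\eta$ which vanishes
on the cosets of $N$ corresponding to the zeros of $\psi$. Let
$q\equiv\epsilon\pmod4$ and choose $\psi$ of degree $q+\epsilon$. It vanishes
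above $A_{-\epsilon}$. It also vanishes on the elements of order~$4$, since
these are conjugate to their negatives, and their images lie in $A_\epsilon$.
This contradicts~\eqref{eq:sep}.

Finally, if an extension $\hat\eta\in\Irr(G)$ of $\eta$ were non-linear, then
all the irreducible characters $\hat\eta\beta$ with $\beta\in\Irr(G/N)$ would
have a common zero, against~\eqref{eq:sep}. So every irreducible character of
$N$ is the restriction of a linear character of $G$. Hence $N\cap G'=1$. As
$G/N$ is perfect, $G=G'\times N$ with $G'\cong S$ and $N$ abelian.
\end{proof}

Theorem~A now follows from Theorems~\ref{thm:main} and~\ref{thm:three}.

\begin{exmp}   \label{ex:disc}
 In the simple groups $\PSL_2(q)$ and $\tw2B_2(q)$, the zeros of the Steinberg
 character are the non-trivial unipotent elements, and no other irreducible
 character vanishes on any of these \cite{Do,Su}. So all groups in the two
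 series of Theorem~B have a disconnected common-zero graph.

 Unlike in Theorem~A, the simple factor in Theorem~B need not be a direct
 factor. Let $G=\FF_q^2\rtimes\SL_2(q)$ with $q\ge4$ even. The inflated
 Steinberg character vanishes only on $2$-elements. All other irreducible
 characters have degree $1$, $q\pm1$ or $q^2-1$. These degrees are odd, so
 those characters vanish on no $2$-element. Hence $\Gamma(G)$ is disconnected,
 and by Theorem~A it has exactly two components.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
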